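\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Convex Minimization on Jump Systems with a Nearly Optimal Number of Oracle Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two basic convex minimization problems on jump systems: minimizing a jump M-convex function, and minimizing a separable convex function over an arbitrary jump system. With $n$ variables, each ranging over an interval of length $L$, the best polynomial bound for both problems has been the $O(n^4\log^2L)$ of Shioura and Tanaka (2007). We give a deterministic algorithm that solves both with $O((n^2+n\log L)\log L)$ oracle calls, which is $O(n^2\log L)$ whenever $L\le 2^n$. Every algorithm, even a randomized one, needs $\Omega(n^2+n\log L)$ calls. The oracle complexity of both problems is therefore determined up to one factor of $\log L$. The algorithm uses scaling, although a point of a jump system that is optimal for long steps can be arbitrarily far from the minimizer. Two structural facts make this possible: (1) long steps do locate the minimizer when they are taken along a direction that cannot be followed on its own; and (2) tightening a bound by one unit moves the minimizer by at most two units.
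\end{abstract}

\section{Introduction}

Many discrete optimization problems ask for the best integer vector in a set that has an exchange property. The vector may describe how units of a resource are divided among activities, or it may list the degrees of a subgraph. Jump systems, introduced by \citet{BC95}, cover both situations. They include matroids, delta-matroids, the integer points of integral polymatroids and bisubmodular polyhedra, and the degree sequences of the subgraphs of a graph.

Two kinds of convex objective have been studied in this setting. The first is a separable convex function, which can be placed on any jump system \citep{AFN95}. The second is a jump M-convex function \citep{Mur06}, which need not be separable. Such functions generalize M-convex functions and valuated delta-matroids \citep{DW91}. They occur in the theory of graph factors \citep{AS04,KST12} and of polynomials with the half-plane property \citep{Bra10}.

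We ask how many function evaluations are needed to minimize these objectives from a feasible starting point. Suppose that there are $n$ variables, and that feasible points differ by at most $L\ge2$ in each coordinate. Descent by unit steps takes time that grows linearly with $L$. \citet{ST07} gave the first polynomial algorithm, with a bound of $O(n^4\log^2L)$, and to our knowledge this has not been improved. Checking that a given point is optimal takes only $O(n^2)$ evaluations, so there has been a large gap between finding a minimizer and recognizing one.

The main contribution of this paper is to close that gap up to logarithmic factors. We show that both problems can be solved with $O((n^2+n\log L)\log L)$ oracle calls, and that $\Omega(n^2+n\log L)$ calls are necessary. In the upper bound, $L$ can be replaced by $2+D/n$, where $D$ is the $\ell_1$-distance from the starting point to the nearest minimizer. The algorithm needs to know neither $L$ nor $D$.

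The second contribution is a way to use scaling on jump systems. There are two obstacles. First, a jump system may have holes, so the failure of a long step need not say anything about the minimizer. We show that long steps are informative along a \emph{blocked} direction, meaning one that can be followed only together with a change in another coordinate. The objective is then supermodular in the set of exchanges made, and this gives a reliable cut. Second, the sum of the coordinates is not constant, so lower bounds on the minimizer do not imply upper bounds. We keep bounds on both sides and fix a coordinate as soon as its two bounds are close. This may discard the minimizer, but a sensitivity result shows that a nearby point takes its place.

Section~\ref{sec:lit} places the results in the literature and Section~\ref{sec:model} defines the two problems. Section~\ref{sec:cuts} develops the structural results, which Section~\ref{sec:alg} turns into an algorithm. Lower bounds are given in Section~\ref{sec:lower}, and Section~\ref{sec:conc} closes with the questions that remain. The proofs are collected in the appendix.

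\section{Literature review}\label{sec:lit}

Linear functions on jump systems are optimized by a greedy method \citep{BC95,Lov97}. For convex objectives, local optimality implies global optimality. This was shown by \citet{AFN95} in the separable case and by \citet{Mur06} in the jump M-convex case. The resulting descent methods have been refined by \citet{MT06}, \citet{MS21} and \citet{Min22}; the last two papers show that suitably chosen steps follow a shortest path to a minimizer. These methods are pseudo-polynomial. We use procedures of this kind once we are within distance $O(n)$ of the minimizer.

The work nearest to ours is \citet{ST07} (hereafter ``ST''). ST extend the domain reduction method of \citet{Shi98} to jump systems. Its basis is a \emph{minimizer cut} property: comparing the neighbours of a feasible point reveals a bound on one coordinate of a minimizer. Our Lemma~\ref{lem:cut} is a version of this property. We also borrow from ST's implementation of the greedy method the idea of increasing a coordinate first on its own, and then together with each other coordinate in turn.

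A related stream concerns M-convex functions \citep{Mur03}, which are the jump M-convex functions whose domain has constant coordinate sum. Scaling was used for resource allocation by \citet{Hoc94}, and for M-convex functions by \citet{MMS02}, \citet{Shi04} and \citet{Tam05}. The algorithms in the last two papers take $O(n^3\log(L/n))$ evaluations. Shioura also gives a variant that saves a factor of $\log n$ on the cubic term. Our Theorem~\ref{thm:scaled} is modelled on Tamura's minimizer cut with scaling, and reduces to a form of it when the coordinate sum is constant.

Finally, \citet{Mur21} introduces jump M$^\natural$-convex functions and embeds them in the jump M-convex functions of one more variable. Our bound carries over through this embedding.

\section{Model setup}\label{sec:model}

A \emph{direction} is one of the $2n$ vectors $\pm e_1,\dots,\pm e_n$. For $x,y\in\Z^n$, let $\St(x,y)$ be the set of directions $s$ with $\ip{s}{y-x}>0$. A \emph{box} is a set $\{x\in\Z^n:a_i\le x_i\le b_i\text{ for all }i\}$. We call the bounds $a_i,b_i$ its \emph{walls}; they are integers or infinite. The smallest box containing $x$ and $y$ is written $[x,y]$.

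A nonempty set $J\subseteq\Z^n$ is a \emph{jump system} if it satisfies the \emph{two-step axiom}: whenever $x,y\in J$, $s\in\St(x,y)$ and $x+s\notin J$, there is $t\in\St(x+s,y)$ with $x+s+t\in J$.

We minimize a function $f:\Z^n\to\mathbb{R}\cup\{+\infty\}$ whose domain $J=\{x:f(x)<+\infty\}$ is finite and nonempty. It belongs to one of two classes.
\begin{description}
\item[Class M (jump M-convex).] For all $x,y\in J$ and $s\in\St(x,y)$ there is $t\in\St(x+s,y)$ with
\begin{equation}\label{eq:exc}
f(x)+f(y)\ge f(x+s+t)+f(y-s-t).
\end{equation}
Then $J$ is a jump system on which the coordinate sum has constant parity. In particular, $x+s\notin J$ for every $x\in J$ and every direction $s$.
\item[Class S (separable).] The set $J$ is an arbitrary jump system, and on $J$ the function $f$ agrees with $\varphi(x)=\sum_i\varphi_i(x_i)$, where each $\varphi_i:\Z\to\mathbb{R}$ is convex.
\end{description}
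Both classes are closed under restriction to a box that meets $J$, and under addition of a finite separable convex function. For class M this is because the two points on the right of \eqref{eq:exc} lie in $[x,y]$ and have sum $x+y$.

\begin{example}
Take a graph on $n$ vertices with weighted edges. Let $f(x)$ be the least weight of a subgraph with degree sequence $x$. Then $f$ is in class M \citep{Mur06}, and so is $f(x)+\sum_ix_i^2$. These functions are generally not separable. On the other hand, a convex function on the jump system $\{0,2,3\}$ is in class S but not in class M. Thus neither class contains the other. \ $\Box$
\end{example}

We are given a point $x^0\in J$. An \emph{oracle call} at $x\in\Z^n$ returns $f(x)$, and in class S it also returns $\varphi(x)$. Define
\[
L=\max_{x,x'\in J}\|x-x'\|_\infty,\qquad
D=\min_{y\in\arg\min f}\|x^0-y\|_1,\qquad
\ell=\log_2(2+D/n).
\]
Since $D\le nL$, we have $\ell\le\log_2(2+L)$. It is convenient to exclude ties.

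\begin{assumption}[No Ties]\label{ass}
The values of $f$ on $J$ are distinct. In class S, the slopes $\varphi_i(k+1)-\varphi_i(k)$ are nonzero and have distinct absolute values, as $i$ ranges over the coordinates and $\min_Jx_i-1\le k\le\max_Jx_i$.
\end{assumption}

This loses no generality. Add to $f$, and to $\varphi$, the separable convex function
\[
\varepsilon\|x-x^0\|_1+\varepsilon^2\|x\|_2^2+\sum_i\varepsilon^{i+2}x_i .
\]
For small $\varepsilon>0$ the assumption holds, because each of the finitely many quantities required to be nonzero is a nonzero polynomial in $\varepsilon$. The new minimizer is a minimizer of $f$ at distance $D$ from $x^0$. Our algorithm only compares values, so it can compare the coefficients of the powers of $\varepsilon$ lexicographically and never choose $\varepsilon$.

Assumption~\ref{ass} is in force in Sections~\ref{sec:cuts} and~\ref{sec:alg}. We write $y$ for the minimizer of $f$, and $y_B$ for its minimizer on a box $B$ that meets $J$.

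\section{Sensitivity and minimizer cuts}\label{sec:cuts}

We begin with the effect of tightening a constraint.

\begin{lemma}[Moving a Wall]\label{lem:wall}
Let the box $B'$ be obtained from the box $B$ by moving one finite wall inward by one unit. If $B'$ meets $J$, then $\|y_{B'}-y_B\|_1\le2$.
\end{lemma}

The next two lemmas show what $O(n)$ oracle calls near a feasible point reveal about $y$.

\begin{lemma}[Unit Cut]\label{lem:cut}
Let $x\in J$ and let $s$ be a direction with $z=x+s\notin J$. If $t$ minimizes $f(z+t)$ over all directions, then $\ip{t}{y-z}\ge1$. In particular, $\ip{t}{y-x}\ge0$.
\end{lemma}

The choice $t=-s$ is allowed here, so the minimum is finite. In class M the lemma applies to every $s$. In class S it may happen that $x+s\in J$, and we then rely on the greedy step of \citet{AFN95} and \citet{Min22}, in the following form.

\begin{lemma}[Steepest Direction]\label{lem:steep}
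Let $f$ be in class S, let $x\in J$, and let $U\supseteq\St(x,y)$ be a set of directions. If no $s\in U$ has $\varphi(x+s)<\varphi(x)$, then $x=y$. Otherwise let $s\in U$ minimize $\varphi(x+s)$. Put $x'=x+s$ if this point is in $J$, and $x'=x+s+t$ with $t$ as in Lemma~\ref{lem:cut} if it is not. Then:
\begin{enumerate}
\item[(a)] if $x'=x$, then $s\notin\St(x,y)$;
\item[(b)] if $x'\ne x$, then $s\in\St(x,y)$ and $x'\in[x,y]$.
\end{enumerate}
\end{lemma}

These unit steps suffice when we are already close to $y$.

\begin{proposition}[Finishing]\label{prop:finish}
From any $x\in J$, the minimizer $y$ can be found with $O(n^2+n\|x-y\|_1)$ oracle calls.
\end{proposition}

We now turn to long steps. A direction $s$ is \emph{blocked} at $x\in J$ if neither $x+s$ nor $x+2s$ is in $J$. Exchanges that share a blocked direction have a simple structure.

\begin{lemma}[Supermodularity]\label{lem:block}
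Let $s$ be blocked at $x$. Let $r_1,\dots,r_k$ be directions other than $\pm s$, with repetition allowed but no two opposite. For $A\subseteq\{1,\dots,k\}$ put $x(A)=x+\sum_{j\in A}(s+r_j)$, and suppose that $p=x(\{1,\dots,k\})\in J$. Then:
\begin{enumerate}
\item[(a)] $x(A)\in J$ for every $A$;
\item[(b)] $s$ is blocked at $p$, and $p+s-r_j\notin J$ for every $j$;
\item[(c)] if a direction $r$ occurs at least twice in the list, then $-r$ is blocked at $p$;
\item[(d)] the set function $A\mapsto f(x(A))$ is supermodular.
\end{enumerate}
\end{lemma}

By part (d), an exchange that is profitable after other exchanges is also profitable without them. A long sequence of profitable unit exchanges therefore contains a profitable long step. This leads to our main structural result.

\begin{theorem}[Scaled Cut]\label{thm:scaled}
Let $s$ be blocked at $x\in J$ and let $\delta$ be a positive integer. If $t$ minimizes $f(x+\delta(s+t))$ over all directions, then
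\[
\ip{t}{y-x}\ge-(n-1)(\delta-1).
\]
\end{theorem}

\begin{example}
The requirement that $s$ be blocked cannot be dropped from either statement. For Lemma~\ref{lem:block}, take $J=\{0,2\}\times\{(0,0),(1,1)\}$, $x=0$ and $s=e_1$. Then $x+(s+e_2)+(s+e_3)$ is in $J$, but $x+s+e_2$ is not.

For Theorem~\ref{thm:scaled}, take $J=\{0,1,\dots,L\}\setminus\{2\delta\}$ with $L>2\delta$, and $\varphi(x)=-x$. No nonzero step $\delta(s+t)$ is feasible at $x=0$, although the minimizer is at $L$. \ $\Box$
\end{example}

\section{Application to minimization}\label{sec:alg}

The algorithm works in phases. A phase has an integer parameter $\theta\ge1$, and we put
\[
\delta=\Bigl\lceil\frac{\theta}{2n}\Bigr\rceil,\qquad \eta=(n-1)(\delta-1).
\]
Thus $\delta\le\theta\le2n\delta$ and $\eta<\theta/2$. The phase maintains a box $B$, initially $\Z^n$, and a point $x\in J\cap B$. Within the phase, $f$ and $J$ are always restricted to the current box.

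For a direction $t$, let $w_t=\inf_{q\in B}\ip{t}{q}$ be the position of the wall behind $x$. Its \emph{clearance} is $\rho_t=\ip{t}{x}-w_t$. A coordinate $i$, together with its two directions, is \emph{active} if $a_i<b_i$. An active direction $t$ is \emph{short} if $\rho_t<\theta$. To \emph{cut at $t$} means to move the wall $w_t$ to $\ip{t}{x}-\eta$.

A cut makes good progress when its direction is not short. We therefore try to move $x$ away from any nearby wall. If this fails, we shall have reached a point at which Theorem~\ref{thm:scaled} cannot select a short direction. A phase repeats the following round.

\begin{description}
\item[Step 1 (fix).] For each active $i$ with $b_i-a_i\le4\theta$, set $a_i=b_i=x_i$. If no coordinate remains active, end the phase and return $x$.
\item[Step 2 (probe).] If no direction is short, find an active direction $t$ with $\ip{t}{y_B-x}\ge0$, cut at $t$, and end the round. In class M, take $t$ from Lemma~\ref{lem:cut} with any active $s$. In class S, apply Lemma~\ref{lem:steep} with $U$ the set of active directions. Take $t=-s$ in case (a), $t=s$ in case (b), and any active $t$ if the lemma gives $x=y_B$.
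\item[Step 3 (move alone).] Choose a short direction $s$. If $x+\theta s$ or $x+(\theta+1)s$ is feasible, move to such a point and end the round. Otherwise move to the feasible point $x+ks$ with $k$ largest.
\item[Step 4 (move in pairs).] Go once through the short directions $t\ne s$. For each of them, replace $x$ by $x+\delta(s+t)$ for as long as this point is feasible and both $s$ and $t$ are short.
\item[Step 5 (cut).] If $s$ is still short, cut at the direction $t$ that minimizes $f(x+\delta(s+t))$.
\end{description}

The moves in Steps 3 and 4 may increase $f$. Their only purpose is to find a good place for the next cut.

\begin{proposition}[One Phase]\label{prop:phase}
Every phase terminates and returns a point of $J$ within $\ell_1$-distance $8n\theta$ of $y$. If it starts within distance $16n\theta$ of $y$, then it makes at most $60n$ cuts and $O(n(n+\log\theta))$ oracle calls.
\end{proposition}

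We can now halve $\theta$ from one phase to the next, and apply Proposition~\ref{prop:finish} at the end.

\begin{theorem}[Oracle Complexity]\label{thm:main}
There is a deterministic algorithm that, given $x^0\in J$, minimizes a function in class M or class S with
\[
O\bigl((n^2+n\ell)\,\ell\bigr)
\]
oracle calls, where $\ell=\log_2(2+D/n)\le\log_2(2+L)$. It requires no knowledge of $D$ or $L$.
\end{theorem}

For a function $f$ on $\Z^n$, define $\tilde f(x_0,x)=f(x)$ if $x_0\in\{0,1\}$ is the parity of $\sum_ix_i$, and $\tilde f(x_0,x)=+\infty$ otherwise. \citet[Theorem~3.2]{Mur21} shows that $f$ is jump M$^\natural$-convex if and only if $\tilde f$ is jump M-convex. Passing to $\tilde f$ increases $n$ by one and $D$ by at most one, so we have the following consequence.

\begin{corollary}
The bound of Theorem~\ref{thm:main} also holds for jump M$^\natural$-convex functions with finite domain. \ $\Box$
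\end{corollary}

\subsubsection*{Comparison with ST}

The algorithm of ST computes a central feasible point afresh before each cut. A cut is only guaranteed to remove a fraction of order $1/n$ from the range of one coordinate. In our algorithm, $O(n)$ cuts halve the bound on the distance to the minimizer. Moreover, a cut creates only one short direction, so the current point can be repaired with $O(n+\log\theta)$ calls. Each of these changes saves a factor of about $n$.

\subsubsection*{Comparison with scaling for M-convex functions}

When the coordinate sum is constant, every direction is blocked at every point. Step 3 is then unnecessary, and with it the term $n\ell^2$ disappears. In that setting lower bounds alone locate the minimizer, since their total shortfall is known. On a general jump system there is no such relation, and a few coordinates with narrow ranges could attract every cut while the others remain undetermined. Step 1 prevents this, at a cost controlled by Lemma~\ref{lem:wall}.

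\section{Discussion of lower bounds}\label{sec:lower}

Both terms in the first factor of our bound are necessary. Simple instances show this, and they lie in both classes at once.

\begin{proposition}[Lower Bound]\label{prop:lower}
Let $n,L\ge2$. Consider a randomized algorithm that finds a minimizer with probability at least $2/3$ whenever $J\subseteq\{0,\dots,L\}^n$ is a jump system of constant parity, $x^0=0\in J$, and $f(x)=-\sum_ix_i$ on $J$. In the worst case it makes $\Omega(n^2+n\log L)$ oracle calls.
\end{proposition}

Thus Theorem~\ref{thm:main} is within a factor $O(\log L)$ of the best possible for all $n$ and $L$. In particular, when $L$ is bounded by a polynomial in $n$, the complexity of each problem lies between $\Omega(n^2)$ and $O(n^2\log n)$.

\section{Discussion and conclusions}\label{sec:conc}

We have shown that the oracle complexity of convex minimization on a jump system is quadratic in the dimension, up to logarithmic factors in the size of the domain. One algorithm serves for jump M-convex functions and for separable convex functions on arbitrary jump systems. It uses function values only through comparisons, and it benefits from a good starting point: if $D=O(n)$, then $O(n^2)$ calls suffice.

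Two questions remain. We have not determined whether the last factor of $\log L$ is necessary. Also, Theorem~\ref{thm:scaled} is proved only for blocked directions. Our counterexample without this hypothesis is in class S, and we do not know whether the hypothesis can be removed in class M when $\delta$ is even.

\begin{thebibliography}{99}

\bibitem[Ando et~al.(1995)]{AFN95}
Ando, K., Fujishige, S., and Naitoh, T. (1995). A greedy algorithm for minimizing a separable convex function over a finite jump system. \emph{Journal of the Operations Research Society of Japan}, 38:362--375.

\bibitem[Apollonio and Seb\H{o}(2004)]{AS04}
Apollonio, N. and Seb\H{o}, A. (2004). Minsquare factors and maxfix covers of graphs. In \emph{Integer Programming and Combinatorial Optimization}, LNCS 3064, pages 388--400. Springer.

\bibitem[Bouchet and Cunningham(1995)]{BC95}
Bouchet, A. and Cunningham, W.~H. (1995). Delta-matroids, jump systems, and bisubmodular polyhedra. \emph{SIAM Journal on Discrete Mathematics}, 8:17--32.

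\bibitem[Br\"and\'en(2010)]{Bra10}
Br\"and\'en, P. (2010). Discrete concavity and the half-plane property. \emph{SIAM Journal on Discrete Mathematics}, 24:921--933.

\bibitem[Dress and Wenzel(1991)]{DW91}
Dress, A. W.~M. and Wenzel, W. (1991). A greedy-algorithm characterization of valuated $\Delta$-matroids. \emph{Applied Mathematics Letters}, 4:55--58.

\bibitem[Hochbaum(1994)]{Hoc94}
Hochbaum, D.~S. (1994). Lower and upper bounds for the allocation problem and other nonlinear optimization problems. \emph{Mathematics of Operations Research}, 19:390--409.

\bibitem[Kobayashi et~al.(2012)]{KST12}
Kobayashi, Y., Szab\'o, J., and Takazawa, K. (2012). A proof of Cunningham's conjecture on restricted subgraphs and jump systems. \emph{Journal of Combinatorial Theory, Series B}, 102:948--966.

\bibitem[Lov\'asz(1997)]{Lov97}
Lov\'asz, L. (1997). The membership problem in jump systems. \emph{Journal of Combinatorial Theory, Series B}, 70:45--66.

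\bibitem[Minamikawa(2022)]{Min22}
Minamikawa, N. (2022). Geodesic property of greedy algorithms for optimization problems on jump systems and delta-matroids. arXiv:2206.10439.

\bibitem[Minamikawa and Shioura(2021)]{MS21}
Minamikawa, N. and Shioura, A. (2021). Time bounds of basic steepest descent algorithms for M-convex function minimization and related problems. \emph{Journal of the Operations Research Society of Japan}, 64:45--60.

\bibitem[Moriguchi et~al.(2002)]{MMS02}
Moriguchi, S., Murota, K., and Shioura, A. (2002). Scaling algorithms for M-convex function minimization. \emph{IEICE Transactions on Fundamentals}, E85-A:922--929.

\bibitem[Murota(2003)]{Mur03}
Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

\bibitem[Murota(2006)]{Mur06}
Murota, K. (2006). M-convex functions on jump systems: A general framework for minsquare graph factor problem. \emph{SIAM Journal on Discrete Mathematics}, 20:213--226.

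\bibitem[Murota(2021)]{Mur21}
Murota, K. (2021). A note on M-convex functions on jump systems. \emph{Discrete Applied Mathematics}, 289:492--502. arXiv:1907.06209.

\bibitem[Murota and Tanaka(2006)]{MT06}
Murota, K. and Tanaka, K. (2006). A steepest descent algorithm for M-convex functions on jump systems. \emph{IEICE Transactions on Fundamentals}, E89-A:1160--1165.

\bibitem[Shioura(1998)]{Shi98}
Shioura, A. (1998). Minimization of an M-convex function. \emph{Discrete Applied Mathematics}, 84:215--220.

\bibitem[Shioura(2004)]{Shi04}
Shioura, A. (2004). Fast scaling algorithms for M-convex function minimization with application to the resource allocation problem. \emph{Discrete Applied Mathematics}, 134:303--316.

\bibitem[Shioura and Tanaka(2007)]{ST07}
Shioura, A. and Tanaka, K. (2007). Polynomial-time algorithms for linear and convex optimization on jump systems. \emph{SIAM Journal on Discrete Mathematics}, 21:504--522.

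\bibitem[Tamura(2005)]{Tam05}
Tamura, A. (2005). Coordinatewise domain scaling algorithm for M-convex function minimization. \emph{Mathematical Programming}, 102:339--354.

\end{thebibliography}

\newpage
\renewcommand{\thesection}{A}\setcounter{subsection}{0}
\setcounter{equation}{0}\renewcommand{\theequation}{A-\arabic{equation}}

\section*{Appendix}

We first set up some terminology for class S, and then prove the results in the order in which they were stated.

\subsection{Some definitions}

Let $f$ be in class S. A \emph{segment} is an interval $[k,k+1]$ on one coordinate $i$. Its \emph{steepness} is $|\varphi_i(k+1)-\varphi_i(k)|$. There are $\|q-q'\|_1$ segments between two points $q$ and $q'$. Such a segment \emph{favours} $q'$ if $\varphi$ decreases when it is crossed towards $q'$, and otherwise it favours $q$. Convexity gives the following fact.
\begin{itemize}
\item[(F)] If a segment between $q$ and $q'$ favours $q'$, then the first segment from $q$ towards $q'$ on the same coordinate also favours $q'$, and is at least as steep.
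\end{itemize}

\begin{lemma}\label{lem:seg}
Let $q,q'\in J$ be distinct, and let $e$ be the steepest segment between them.
\begin{enumerate}
\item[(a)] If $e$ favours $q'$, then some $s\in\St(q,q')$ crosses $e$ from $q$, and $J\cap[q,q']$ contains a point $q+s$ or $q+s+t$ with a smaller value than $q$.
\item[(b)] If $q$ is the minimizer on a box containing $q'$, then $e$ favours $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), fact (F) shows that $e$ is the first segment from $q$ on its coordinate. Apply the two-step axiom to the step $s$ across $e$. A second step, if there is one, crosses a less steep segment, so the value decreases. Part (b) follows from (a).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wall}}

Write $q=y_B$ and $p=y_{B'}$. If $q\in B'$, then $p=q$. Otherwise there is a direction $s$ with $B'=\{x\in B:\ip{s}{x-q}\ge1\}$, and $s\in\St(q,p)$.

\emph{Class M.} By \eqref{eq:exc} there is $t\in\St(q+s,p)$ with
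\[
f(q)+f(p)\ge f(q+s+t)+f(p-s-t).
\]
Here $q+s+t\in B'$ and $p-s-t\in B$. The two terms on the right are therefore at least $f(p)$ and $f(q)$ respectively. Equality holds in both, and so $p=q+s+t$.

\emph{Class S, when $\ip{s}{p-q}\ge2$.} The steepest segment $e^*$ between $q$ and $p$ favours $q$, by Lemma~\ref{lem:seg}(b). By Lemma~\ref{lem:seg}(a), a better point than $p$ can be reached from $p$ in at most two steps towards $q$, the first of which crosses $e^*$. That point is outside $B'$. Hence $\ip{s}{p-q}=2$, the point is $p-2s$, and $e^*$ is the segment between $p$ and $p-s$.

Suppose that $p-2s\ne q$. The segments between $q$ and $p-2s$ are exactly those between $q$ and $p$ on the other coordinates. The steepest of them, $e$, favours $q$. By (F), some step $r$ from $p$ crosses $e$. Apply the two-step axiom from $p$ towards $q$ with first step $r$. A second step, if there is one, crosses either a segment less steep than $e$ or the segment $e^*$, which favours $q$. In every case we obtain a point of $J\cap B'$ that is better than $p$, a contradiction. Thus $p=q+2s$.

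\emph{Class S, when $\ip{s}{p-q}=1$.} Let $e_0$ be the only segment between $q$ and $p$ on the coordinate of $s$. It divides $[q,p]$ into two boxes $Q\ni q$ and $P\ni p$, on which $q$ and $p$ are the respective minimizers. We use only this symmetric fact. Suppose that $\|p-q\|_1\ge3$. Let $e_1$ and $e_2$ be the steepest and second steepest segments between $q$ and $p$ other than $e_0$. By symmetry we may assume that $e_1$ favours $p$.

By (F), some step $r$ from $q$ crosses $e_1$. Apply the two-step axiom from $q$ towards $p$ with first step $r$. There must be a second step and it must cross $e_0$, since otherwise we would improve on $q$ within $Q$. Thus $q+r+s\in J\cap P$. The steepest segment between this point and $p$ is $e_2$, so $e_2$ favours $p$ by Lemma~\ref{lem:seg}(b).

Now apply the two-step axiom from $p$ towards $q$ with first step $-s$. We obtain $q'\in J\cap Q$ after crossing $e_0$ and at most one other segment. The steepest segment between $q$ and $q'$ is therefore $e_1$ or $e_2$. Neither favours $q$, which contradicts Lemma~\ref{lem:seg}(b).

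\subsection{Proof of Lemma~\ref{lem:cut}}

The last assertion follows from the first, because $\ip{t}{s}\ge-1$. Put $x'=z+t\in J$ and suppose that $\ip{t}{y-z}\le0$. Then $-t\in\St(x',y)$ and $t\notin\St(z,y)$.

\emph{Class M.} By \eqref{eq:exc} there is $r\in\St(z,y)$ with
\[
f(x')+f(y)\ge f(z+r)+f(y+t-r).
\]
The choice of $t$ gives $f(z+r)\ge f(x')$, so $y+t-r$ is a minimizer. Since $r\ne t$, this contradicts uniqueness.

\emph{Class S.} Take a counterexample with $\|x'-y\|_1$ as small as possible. As $z\notin J$, the two-step axiom gives $r\in\St(z,y)$ with $z+r\in J$. Since $r\ne t$, we have $\varphi(z+t)<\varphi(z+r)$.

Let $B=[x',y]$ and $B'=\{q\in B:\ip{r}{q-y}\le-1\}$. The box $B'$ contains $z$ and $x'$. The restriction of $f$ to $B'$ satisfies the hypotheses with the same $z$ and $t$, taking $x'$ and $-t$ in place of $x$ and $s$. Its minimizer $p=y_{B'}$ is closer to $x'$ than $y$ is. By the choice of counterexample, $\ip{t}{p-z}\ge1$. Also $\|p-y\|_1\le2$, by Lemma~\ref{lem:wall}.

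If $r=-t$, then $\ip{t}{y-z}\le-1$. This forces $\ip{t}{y-z}=-1$ and $p=y+2t$. Hence $\varphi(p)-\varphi(y)=\varphi(z+t)-\varphi(z+r)<0$.

If $r\ne-t$, then $r$ and $t$ lie on different coordinates. This forces $\ip{t}{y-z}=0$ and $p=y+t-r$. Since $\ip{r}{y-r-z}\ge0$, convexity gives
\[
\varphi(p)-\varphi(y)=[\varphi(z+t)-\varphi(z)]-[\varphi(y)-\varphi(y-r)]
\le\varphi(z+t)-\varphi(z+r)<0 .
\]
Both cases contradict the optimality of $y$.

\subsection{Proof of Lemma~\ref{lem:steep}}

If $x\ne y$, then some segment between $x$ and $y$ favours $y$. By (F), some direction in $\St(x,y)$ decreases $\varphi$ at $x$. This proves the first assertion.

If $x'=x$, then $t=-s$, and Lemma~\ref{lem:cut} gives (a). If $x'=x+2s$, then Lemma~\ref{lem:cut} gives $\ip{s}{y-x}\ge2$, so (b) holds. In the remaining cases, either $x'=x+s$, or $x'=x+s+t$ with $t$ on another coordinate and $t\in\St(x,y)$ by Lemma~\ref{lem:cut}. It is then enough to prove that $s\in\St(x,y)$.

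Suppose not. The segment $e$ from $x$ to $x+s$ then lies between $y$ and $x'$. By convexity, every segment between $y$ and $x'$ on that coordinate favours $x'$. Consider a segment between $x'$ and $y$ on another coordinate that favours $y$. It also lies between $x$ and $y$. By (F) and the choice of $s$, it is less steep than $e$. Hence the steepest segment between $y$ and $x'$ favours $x'$, contrary to Lemma~\ref{lem:seg}(b).

\subsection{Proof of Proposition~\ref{prop:finish}}

\emph{Class S.} Start with $U$ equal to the set of all directions, and apply Lemma~\ref{lem:steep} until no direction in $U$ decreases $\varphi$. In case (a), delete $s$ from $U$. In case (b), move to $x'$. Both operations preserve $U\supseteq\St(x,y)$, so we end at $y$. There are at most $2n$ deletions and $\|x-y\|_1$ moves, and each costs $O(n)$ calls.

\emph{Class M.} Treat the coordinates $u=1,\dots,n$ in turn. For each $s\in\{e_u,-e_u\}$, find the direction $t$ that minimizes $f(x+s+t)$. If $t\ne-s$ for one of them, move to $x+s+t$ and repeat. Each move decreases $f$, so eventually $t=-s$ for both signs. Lemma~\ref{lem:cut} then gives $x_u=y_u$.

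By Lemma~\ref{lem:cut}, the step $t$ of every move goes towards $y$, and if $t=s$ then both steps do. Coordinates already treated are therefore never changed. A move is of one of two kinds. It may lower $\|x-y\|_1$ by two, while lowering $|x_u-y_u|$ by at most two. Otherwise it leaves $\|x-y\|_1$ unchanged and raises $|x_u-y_u|$ by one. Since $|x_u-y_u|$ ends at zero, there are at most twice as many moves of the second kind as of the first. The total number of moves is thus at most $3/2$ times the initial distance. Each move, and each of the $n$ final checks, costs $O(n)$ calls.

\subsection{Proof of Lemma~\ref{lem:block}}

Let $u$ be the coordinate of $s$, and define the \emph{excess} of a point $q$ by
\[
E(q)=\ip{s}{q-x}-\sum_{i\ne u}|q_i-x_i|.
\]
We claim that
\begin{equation}\label{eq:excess}
E(q)\le0\qquad\text{for all }q\in J.
\end{equation}
Otherwise choose $q\in J$ with $E(q)>0$ as close to $x$ as possible. Suppose that $q_i\ne x_i$ for some $i\ne u$. Apply the two-step axiom from $q$ towards $x$, with the first step on coordinate $i$. That step raises $E$ by one, and a second step lowers it by at most one. This contradicts the choice of $q$. Hence $q=x+ms$ with $m\ge1$. The two-step axiom now puts $x+s$ or $x+2s$ in $J$, although $s$ is blocked. This proves \eqref{eq:excess}.

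Since no two $r_j$ are opposite, $E(x(A))=0$ for every $A$.

(a) We have $E(p-r_j)=1$, so $p-r_j\notin J$. The two-step axiom from $p$ towards $x$ supplies a second step. By \eqref{eq:excess} this step must lower $E$, so it is $-s$. Thus $p-r_j-s\in J$. Repeating the argument gives (a).

(b) The points $p+s$, $p+2s$ and $p+s-r_j$ have excess $1$, $2$ and $2$.

(c) The points $p-r$ and $p-2r$ have excess $1$ and $2$.

(d) Let $i,j\notin A$ be distinct and put $q=x(A)$. All the values involved are finite by (a), so it suffices to show that
\begin{equation}\label{eq:super}
f(q)+f(q+2s+r_i+r_j)\ge f(q+s+r_i)+f(q+s+r_j).
\end{equation}
In class S this follows from convexity on coordinate $u$ and, if $r_i=r_j$, on their common coordinate. In class M, apply \eqref{eq:exc} to the two points on the left, with first step $s$. The direction $s$ is blocked at $q$, by (b) applied to the sublist $A$. The second step is therefore $r_i$ or $r_j$, and either choice gives \eqref{eq:super}.

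\subsection{Proof of Theorem~\ref{thm:scaled}}

For $\delta=1$ this is Lemma~\ref{lem:cut}. Let $\delta\ge2$, and put $q_0=x+\delta(s+t)\in J$ and $\sigma=-t$. We have $t\ne s$ by \eqref{eq:excess}. The direction $\sigma$ is blocked at $q_0$. This is the hypothesis if $t=-s$, and it follows from Lemma~\ref{lem:block}(c) otherwise.

Given $q_{j-1}$, let $r_j$ minimize $f(q_{j-1}+\sigma+r)$ over all directions $r$. Stop if $r_j=-\sigma$, and otherwise put $q_j=q_{j-1}+\sigma+r_j$. The values $f(q_j)$ strictly decrease, so the sequence ends at some $q_k$. By induction and Lemma~\ref{lem:block}(b), the direction $\sigma$ is blocked at every $q_j$, none of $r_1,\dots,r_k$ equals $\pm\sigma$, and no two of them are opposite. In particular, at most $n-1$ different directions occur among them.

Suppose that a direction $r$ occurs at $\delta$ indices, which form a set $A$. Apply Lemma~\ref{lem:block}(d) at $q_0$, adding the indices of $A$ in increasing order. This gives
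\[
f(q_0+\delta(\sigma+r))-f(q_0)\le\sum_{j\in A}\bigl(f(q_j)-f(q_{j-1})\bigr)<0 .
\]
But $q_0+\delta(\sigma+r)=x+\delta(s+r)$, so this contradicts the choice of $t$. Hence $k\le(n-1)(\delta-1)$.

At $q_k$ the best partner of $\sigma$ is $-\sigma=t$. Lemma~\ref{lem:cut} gives $\ip{t}{y-q_k}\ge0$. Also $\ip{t}{q_k-q_0}=-k$ and $\ip{t}{q_0-x}=\delta(1+\ip{t}{s})\ge0$. Adding these three relations proves the theorem.

\subsection{Proof of Proposition~\ref{prop:phase}}

\emph{Moves.} After Step 1, every active direction has $\rho_t+\rho_{-t}>4\theta$. Hence no two short directions are opposite. The point $x$ moves in a direction $t$ only when $\rho_t\le\theta-1$, and then by at most $\theta+1$. After the move, $\rho_t\le2\theta$ and $\rho_{-t}>2\theta$. Thus a move never makes a direction short.

Let $\hat x$ be the starting point of the phase. Since walls only move inward, at all times
\begin{equation}\label{eq:drift}
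\ip{t}{x}\le\max\{\ip{t}{\hat x},\,w_t+2\theta\}\qquad\text{for every direction }t.
\end{equation}

\emph{Cost of a round.} In Step 3, let $K=\{k\ge0:x+ks\in J\cap B\}$. By the two-step axiom, an integer $j\ge0$ satisfies $j\le\max K$ if and only if $j\in K$ or $j+1\in K$. If neither $\theta$ nor $\theta+1$ is in $K$, then $\max K<\theta$, and bisection finds it with $O(1+\log\theta)$ calls. The direction $s$ is blocked at the resulting point. By Lemma~\ref{lem:block}(b), it remains blocked throughout Step 4.

Each move in Step 4 raises $\rho_s$ by $\delta$, so there are at most $\lceil\theta/\delta\rceil\le2n$ moves. There is at most one failed test for each $t$. Steps 2 and 5 take $O(n)$ calls. A round therefore costs $O(n+\log\theta)$ calls.

\emph{Every cut is at an active direction that is not short.} In Step 2 no direction is short. The direction supplied by Lemma~\ref{lem:cut} is active because $s$ is active and $x+s+t\in B$. In Step 5 the chosen $t$ is active for the same reason, and $t\ne s$ because $s$ is blocked.

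Suppose that the direction $t$ in Step 5 is short. Then both $s$ and $t$ were short throughout Step 4. The treatment of $t$ must have ended at a point $q$ for which $q+\delta(s+t)$ was infeasible. The feasible point $x+\delta(s+t)$ is obtained from $q$ by adding vectors $s+r$. Each $r$ is a direction other than $s$ that was short at the start of Step 4, and $r=t$ occurs $\delta$ times. Lemma~\ref{lem:block}(a), applied at $q$, shows that $q+\delta(s+t)$ is feasible, a contradiction.

It follows that each cut moves its wall inward by at least $\theta-\eta>\theta/2$. It keeps $x$ in the box. It also keeps $y_B$ in the box, by Lemmas~\ref{lem:cut} and~\ref{lem:steep} in Step 2, and by Theorem~\ref{thm:scaled} in Step 5.

\emph{Termination.} A wall is finite after its first cut, and the box always meets the finite set $J$. So there are finitely many cuts. Initially no direction is short. A cut creates one short direction, and fixing a coordinate creates none. Every round without a cut, other than the last round, removes a short direction. If there are $c$ cuts, there are therefore at most $2c+1$ rounds.

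\emph{Accuracy.} Initially $y_B=y$, and cuts do not change $y_B$. Fixing a coordinate amounts to at most $4\theta$ unit moves of walls, through boxes that all contain $x$. By Lemma~\ref{lem:wall} it moves $y_B$ by at most $8\theta$. At the end, $B$ consists of the returned point $\bar x$ alone. Hence $\|\bar x-y\|_1\le8n\theta$.

\emph{Number of cuts.} Fix a direction $t$ and put $d_t=\max\{0,\ip{t}{\bar x-\hat x}\}$. Every box of the phase contains $\bar x$, so $w_t\le\ip{t}{\bar x}\le-w_{-t}$ at all times. Applying \eqref{eq:drift} to $-t$ gives
\[
\ip{t}{x}\ge\min\{\ip{t}{\hat x},\ \ip{t}{\bar x}-2\theta\}\ge\ip{t}{\bar x}-d_t-2\theta .
\]
After the first cut at $t$ we therefore have $w_t\ge\ip{t}{\bar x}-d_t-5\theta/2$. Each later cut at $t$ adds more than $\theta/2$, and $w_t$ never exceeds $\ip{t}{\bar x}$. So there are at most $6+2d_t/\theta$ cuts at $t$. Summing over the $2n$ directions gives
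\[
c\le12n+2\|\bar x-\hat x\|_1/\theta .
\]
If $\|\hat x-y\|_1\le16n\theta$, then $\|\bar x-\hat x\|_1\le24n\theta$, and so $c\le60n$. The bound on oracle calls follows.

\subsection{Proof of Theorem~\ref{thm:main}}

For an integer $h\ge1$, run phases with $\theta=2^h,2^{h-1},\dots,1$. The first phase starts at $x^0$, and each later one starts at the point just returned. Then apply Proposition~\ref{prop:finish} to the unrestricted function $f$. Whatever the value of $h$, this run outputs $y$.

If $h\ge\ell$, then $D\le n2^h$. By Proposition~\ref{prop:phase} and induction, every phase starts within distance $16n\theta$ of $y$, and the last one ends within distance $8n$. The run then makes at most $Cn(n+h)h$ calls, for an absolute constant $C$.

Try $h=1,2,4,\dots$, abandoning a run as soon as it would exceed this budget. Some run with $h<2\ell$ is completed. The budgets grow geometrically, so the total number of calls is $O(n(n+\ell)\ell)$.

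\subsection{Proof of Proposition~\ref{prop:lower}}

We use two families of instances with $\varphi(x)=-\sum_ix_i$. Since $\varphi$ is known, a call reveals only whether the queried point is in $J$. Draw an instance uniformly from one family. By averaging over the random choices of the algorithm, it suffices to bound the success probability of a deterministic algorithm that makes at most $m$ calls.

First let $J=\{0,e_i+e_j\}$ with $i<j$. Inequality \eqref{eq:exc} holds with equality, because the exchange swaps the two points. A call tests at most one pair $\{i,j\}$. The algorithm can succeed only if the hidden pair is among those it tests when all such tests fail, or is the pair it then outputs. Its success probability is at most $(m+1)/\binom n2$, so $m\ge\frac23\binom n2-1$.

Next let $J=\{x\in(2\Z)^n:0\le x\le b\}$, where $b\in\{0,\dots,L\}^n$ has even coordinates. Inequality \eqref{eq:exc} holds with $t=s$, and the minimizer is $b$. There are $(\lfloor L/2\rfloor+1)^n$ choices of $b$, while the algorithm has at most $2^m$ possible outputs. Hence $m\ge n\log_2(\lfloor L/2\rfloor+1)-1$.

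Together the two bounds give $m=\Omega(n^2+n\log L)$.

\end{document}
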